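\documentclass[aps,prd,preprint,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\newcommand{\rd}{\textrm{d}}
\newcommand{\ri}{\textrm{i}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\lE}{\lambda_{\rm e}}
\newcommand{\lO}{\lambda_{\rm o}}

\begin{document}

\title{Charging the conformally dressed spacetimes without duality invariance,\\
and all the potentials that let them accelerate or rotate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We begin by showing that the (super-)renormalizable potentials known to support charged conformally dressed spacetimes are only one of three real types in a larger family. For all three types we construct Taub-NUT spacetimes charged by an arbitrary conformal electrodynamics, which contain the ModMax solutions of Ay\'on-Beato, Flores-Alfonso and Hassaine as a special case. Among the new solutions are black holes with a symmetry-breaking Higgs potential and no inner horizon. In the second part we add acceleration and rotation, and prove that the family cannot be enlarged. Starting from an arbitrary potential, we find all the aligned charged solutions conformal to the C-metric or Carter forms that have a genuinely two-dimensional scalar profile and, in the static case, nonzero Weyl curvature. The charge forces the potential to be a quartic polynomial of this family. Power-counting renormalizability is therefore a consequence of the field equations, while duality invariance is unnecessary.
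\end{abstract}

\maketitle

\section{Introduction}

Few black holes with scalar hair are known in closed form, and many of them owe their existence to conformal symmetry. The first was found by Bocharova, Bronnikov and Melnikov and by Bekenstein \cite{BBM,Bek}. A cosmological constant and a quartic self-interaction move its scalar singularity behind the horizon, giving the MTZ black holes \cite{MTZ,MST}. These were later endowed with a NUT parameter \cite{BCC}, and with acceleration and rotation \cite{CKP,AM}. Linear, quadratic and cubic terms can also be added to the potential \cite{AC,BCMV}, because a Weyl map generates them from the conformal theory \cite{AHM}.

Ay\'on-Beato, Flores-Alfonso and Hassaine \cite{AFH} took this subject beyond Maxwell theory. Their most general solution is a (super-)renormalizably dressed Taub-NUT spacetime charged by ModMax, the electrodynamics that is both conformal and duality invariant \cite{BLST}. Since then, the same map has been applied to Yang-Mills charges \cite{AD} and to accelerating Taub-NUT spacetimes with Maxwell charges \cite{BDM}. Ortaggio has also shown that static Einstein-Maxwell solutions extend to every conformal electrodynamics \cite{Ort}, by a constant rescaling of the field that does not cover the NUT case.

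All these (super-)renormalizable potentials come from the map of Ref.~\cite{AHM}, so one may ask whether other potentials work equally well. Static spherical solutions cannot decide the question, since a potential can be reconstructed from a chosen scalar profile, with or without charge \cite{AAM}. Acceleration and rotation are far more demanding. For neutral configurations, Anabal\'on found the potentials compatible with the Pleba\'nski-Demia\'nski ansatz \cite{Ana}. They are sums of six exponentials with a free exponent, generically not polynomial in the conformal frame. He left the inclusion of gauge fields open.

In this paper we solve the charged problem for aligned fields, and use the answer to enlarge the solution of Ref.~\cite{AFH} in two directions. The admissible potentials turn out to be quartic, and fall into hyperbolic, parabolic and elliptic types. The map of Ref.~\cite{AHM} produces only the first. To our knowledge, the charged solutions of the other two types are new. In addition, the NUT and accelerating solutions exist for every conformal electrodynamics of positive energy.

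Section~\ref{sec:form} sets up the field equations, and Sec.~\ref{sec:pot} introduces the potentials. The Taub-NUT solutions and the Higgs black holes are built in Sec.~\ref{sec:NUT}. Acceleration and rotation are added in Sec.~\ref{sec:PD}, and Sec.~\ref{sec:rig} proves that the resulting list is complete. We conclude in Sec.~\ref{sec:con}. A functional equation needed in the proof is solved in the Appendix.

\section{Conformal scalars and conformal electrodynamics\label{sec:form}}

We consider the action
\begin{equation}
S=\int\rd^4x\sqrt{-g}\left(\frac{R-2\Lambda}{2\kappa}-\frac12\nabla_\mu\Phi\nabla^\mu\Phi-\frac1{12}R\Phi^2-V(\Phi)\right)+S_{\rm E},
\end{equation}
where $V$ is for now arbitrary and $S_{\rm E}$ is a conformal electrodynamics. For the latter we use the formulation of Salazar, Garc\'ia and Pleba\'nski \cite{SGP}, as reviewed in Ref.~\cite{AFH}. In an orthonormal frame aligned with a non-null field,
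\begin{equation}
F=E\,e^1\wedge e^0+B\,e^2\wedge e^3,\qquad
\star P=-H\,e^1\wedge e^0+D\,e^2\wedge e^3,\label{aligned}
\end{equation}
the equations are $\rd F=0=\rd{\star P}$, with $E=\partial_D\sM$ and $H=\partial_B\sM$. Conformal invariance means that the structural function $\sM(D,B)$ is homogeneous of degree two,
\begin{equation}
\sM=\tfrac12(D^2+B^2)\,\zeta(\vartheta),\qquad \vartheta=\arg(D+\ri B).
\end{equation}
The energy-momentum tensor is then
\begin{equation}
T^a{}_b=\frac{\sM}{4\pi}\,{\rm diag}(-1,-1,1,1).
\end{equation}
Duality invariance would impose $\zeta=e^{-\gamma}$, which is ModMax. We allow any smooth $\zeta>0$.

It is convenient to treat the scalar and the conformal factor of the metric on the same footing, as in Weyl-invariant formulations of scalar-tensor gravity \cite{BST}. We write
\begin{equation}
g=\left(\frac{u+v}2\right)^2\hat g,\qquad
\varphi\equiv\sqrt{\frac\kappa6}\,\Phi=\frac{u-v}{u+v},\qquad
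\sW(u,v)=\left(\frac{u+v}2\right)^4(\Lambda+\kappa V).\label{uv}
\end{equation}
The function $\sW$ is homogeneous of degree four. It is a polynomial exactly when $V$ is a polynomial of degree at most four, that is, when the potential is (super-)renormalizable. From now on all derivatives, frames and electromagnetic quantities refer to $\hat g$. Up to a boundary term,
\begin{equation}
S=\frac1{2\kappa}\int\rd^4x\sqrt{-\hat g}\,\bigl(uv\hat R+6\nabla_\mu u\nabla^\mu v-2\sW\bigr)+S_{\rm E}.
\end{equation}
Define
\begin{equation}
K=uv,\qquad w=|K|^{-1/2},\qquad \psi=\tfrac12\ln|u/v|,\qquad L=\hat R-6\Box .
\end{equation}
The field equations are
\begin{subequations}
\begin{gather}
K\left(\hat R_{\mu\nu}+\frac2w\nabla_\mu\nabla_\nu w-6\nabla_\mu\psi\nabla_\nu\psi\right)^{\rm TF}=\kappa T_{\mu\nu},\label{TF}\\
Lu=2\,\partial_v\sW,\qquad Lv=2\,\partial_u\sW,\label{scal}
\end{gather}
\end{subequations}
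where TF denotes the trace-free part. By Weyl invariance, the trace of the metric equation follows from \eqref{scal}. Equation \eqref{TF} is polynomial in $u$, $v$ and their derivatives, so solutions extend by continuity across $uv=0$. It does not involve the potential, which can be read off afterwards from $8\sW=vLu+uLv$.

\section{Three types of (super-)renormalizable potentials\label{sec:pot}}

The potentials studied below are
\begin{equation}
\sW=\lE\bigl(h_+^2u^4-6h_+h_-u^2v^2+h_-^2v^4\bigr)+\lO\,uv\bigl(h_+u^2-h_-v^2\bigr),\label{W}
\end{equation}
with $(h_+,h_-)\neq(0,0)$. The usual couplings are recovered from $\Lambda+\kappa V=\sW(1+\varphi,1-\varphi)$. The scale of $(h_+,h_-)$ can be absorbed in $\lE$ and $\lO$, so there are three parameters. We set
\begin{equation}
\delta=\lO^2+16h_+h_-\lE^2,
\end{equation}
and call the potential \emph{hyperbolic}, \emph{parabolic} or \emph{elliptic} when $h_+h_-$ is negative, zero or positive. For $\lE\ne0$ the coefficients of $u^4$, $u^2v^2$ and $v^4$ fix the ratio $h_+:h_-$, so the three types do not overlap.

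The potentials of Refs.~\cite{AHM,AFH} are generated from a seed with couplings $\Lambda_0$ and $\lambda_0$, and can be written as
\begin{equation}
\Lambda+\kappa V=\frac{\Lambda_0(1-a\varphi)^4+(36\lambda_0/\kappa)(\varphi-a)^4}{(1-a^2)^3}.\label{old}
\end{equation}
This is \eqref{W} with $h_+=(1-a)^2$ and $h_-=-(1+a)^2$. They are therefore precisely the hyperbolic potentials, and $\delta>0$ amounts to $\Lambda_0\lambda_0<0$.

All our solutions have the same scalar sector,
\begin{equation}
u=\frac\xi h,\qquad v=\frac\eta h,\qquad h=h_+\xi^2+h_-\eta^2,\label{xieta}
\end{equation}
and they rest on three elementary identities.

First, $w$ is locally a linear combination of $|\xi|^{3/2}|\eta|^{-1/2}$ and $|\eta|^{3/2}|\xi|^{-1/2}$. Hence, if $\xi$ and $\eta$ are affine functions of some coordinates,
\begin{equation}
\partial_i\partial_jw=3w\,\partial_i\psi\,\partial_j\psi .\label{Hess}
\end{equation}

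Second, let $U_1=u(h_+u^2-3h_-v^2)$ and $U_2=h_-v(h_-v^2-3h_+u^2)$. Differentiation gives
\begin{equation}
u_{\xi\xi}=2h_+U_1,\quad u_{\eta\eta}=-2h_-U_1,\quad u_{\xi\eta}=-2U_2,\quad \partial_v\sW=\lO U_1+4\lE U_2 .
\end{equation}
The formulas for $v$ follow by symmetry. For any operator $\sD=d_+\partial_\xi^2+2d_0\partial_\xi\partial_\eta+d_-\partial_\eta^2$ with constant coefficients, we obtain
\begin{subequations}\label{master}
\begin{gather}
-6\sD u=2\,\partial_v\sW,\qquad -6\sD v=2\,\partial_u\sW,\\
\lE=3d_0,\qquad \lO=-6(h_+d_+-h_-d_-).
\end{gather}
\end{subequations}
The scalar equations \eqref{scal} thus hold whenever $L$ acts on $u$ and $v$ as $-6\sD$. Note also that $h_-\partial_\xi^2+h_+\partial_\eta^2$ annihilates $u$ and $v$.

Third, let $\xi$ and $\eta$ be polynomials of degree at most one in a single variable, with Wronskian $j=\xi'\eta-\xi\eta'\ne0$. If $f(\xi,\eta)$ is homogeneous of degree $-1$ and $C=C_+\xi^2+2C_0\xi\eta+C_-\eta^2$, then
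\begin{equation}
(Cf)''=j^2\bigl(C_-\partial_\xi^2-2C_0\partial_\xi\partial_\eta+C_+\partial_\eta^2\bigr)f,\label{Bol}
\end{equation}
as one sees by writing $f=\eta^{-1}\tilde f(\xi/\eta)$.

We shall also use the constant $\langle a,b\rangle=a'b'-ab''-a''b$, defined for polynomials of degree at most two. It polarizes the discriminant, and plays a similar role in ambitoric geometry \cite{ACG}. One has
\begin{equation}
\langle C,\xi\eta\rangle=2j^2C_0,\qquad \langle C,C\rangle=4j^2(C_0^2-C_+C_-).
\end{equation}
In particular, a quadratic $h$ has the form \eqref{xieta} if and only if $\langle h,\xi\eta\rangle=0$.

\section{Charging the dressed Taub-NUT spacetimes without duality invariance\label{sec:NUT}}

Let $\rd\Omega_k^2$ be a surface of constant curvature $k$ with area form $\epsilon_k$, and take
\begin{equation}
\hat g=-\frac{\Delta(r)}{N}\,\omega^2+\frac{N}{\Delta(r)}\,\rd r^2+N\rd\Omega_k^2,\label{gNUT}
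\end{equation}
where $\omega$ is $\rd\tau$ plus a one-form on the surface, with $\rd\omega=2n\,\epsilon_k$. Here $N(r)>0$ is any polynomial of degree at most two with $\langle N,N\rangle=-4n^2$. The usual choice is $N=r^2+n^2$.

\subsection{The electromagnetic field}

In terms of $q(r)=ND$ and $p(r)=NB$, homogeneity turns \eqref{aligned} into
\begin{equation}
F=\frac{\partial_q\sM(q,p)}N\,\rd r\wedge\omega+p\,\epsilon_k,\qquad
\star P=-\frac{\partial_p\sM(q,p)}N\,\rd r\wedge\omega+q\,\epsilon_k .
\end{equation}
These forms are closed if and only if
\begin{equation}
Np'=2n\,\partial_q\sM,\qquad Nq'=-2n\,\partial_p\sM .
\end{equation}
This is a Hamiltonian system with Hamiltonian $\sM(q,p)$, which therefore keeps a constant value $\sM_0$. Euler's identity gives $N\vartheta'=2n\zeta(\vartheta)$, and the general solution is
\begin{equation}
q+\ri p=\sqrt{\frac{2\sM_0}{\zeta(\vartheta)}}\;e^{\ri\vartheta},\qquad
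\int\frac{\rd\vartheta}{\zeta(\vartheta)}=2n\int\frac{\rd r}{N}.\label{flow}
\end{equation}
Whatever the electrodynamics, the source of Einstein's equations is
\begin{equation}
\kappa T^a{}_b=\frac{\varepsilon}{N^2}\,{\rm diag}(-1,-1,1,1),\qquad \varepsilon=\frac{\kappa\sM_0}{4\pi}.\label{eps}
\end{equation}
For $\zeta=e^{-\gamma}$ and $N=r^2+n^2$, the angle is $\vartheta_\infty-2e^{-\gamma}\arctan(n/r)$, which gives the known ModMax field \cite{SGP,BKP,FLM}. Duality invariance only serves to make the level curves of $\sM$ circles.

\subsection{The solution}

The Ricci tensor of \eqref{gNUT} is diagonal, with $\hat R^0{}_0=\hat R^1{}_1$, $\hat R^2{}_2=\hat R^3{}_3$ and
\begin{equation}
\hat R=\frac{2k-\Delta''}{N},\qquad
\hat R^3{}_3-\hat R^0{}_0=\frac{N(\Delta''+2k)-2N'\Delta'+2N''\Delta}{2N^2}.
\end{equation}
For $w(r)$, the frame components of the Hessian satisfy $w^1{}_1-w^0{}_0=\Delta w''/N$ and $w^3{}_3-w^0{}_0=(2N'\Delta-N\Delta')w'/(2N^2)$. Hence \eqref{TF} reduces to $w''=3w\psi'^2$ and
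\begin{equation}
K\bigl[N(\Delta''+2k)-2N'\Delta'+2N''\Delta\bigr]+K'(N\Delta'-2N'\Delta)=4\varepsilon .\label{NUTeq}
\end{equation}

Take \eqref{xieta} with $\xi$ and $\eta$ of degree at most one in $r$, and expand $N=N_+\xi^2+2N_0\xi\eta+N_-\eta^2$. The first equation holds by \eqref{Hess}. The left side of \eqref{NUTeq} is linear in the pair $(\Delta,k)$, and it vanishes for the pair $(N^2,\langle N,N\rangle)$. For the pair $(h^2,\langle h,h\rangle)$, with $K=\xi\eta/h^2$, it equals
\begin{equation}
\frac{2N}h\bigl[(\xi\eta)'h'-\xi\eta\,h''\bigr]+2\xi\eta N''-2(\xi\eta)'N'=-2\langle N,\xi\eta\rangle=-4j^2N_0,
\end{equation}
where we used $\langle h,\xi\eta\rangle=0$. We therefore superpose the two pairs, with coefficients $c_1$ and $c_2$.

For the scalar equations, we have $NLf=(2k-\Delta'')f-6(\Delta f')'$. On the superposition this factorizes as
\begin{equation}
NLf=-6\bigl[c_1N(Nf)''+c_2h(hf)''\bigr].
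\end{equation}
The last term vanishes for $f=u,v$. By \eqref{Bol}, $L$ then acts as $-6\sD$ with $d_\pm=c_1j^2N_\mp$ and $d_0=-c_1j^2N_0$, so that \eqref{master} applies.

We arrive at the solution
\begin{subequations}\label{solNUT}
\begin{gather}
\rd s^2=\frac{(\xi+\eta)^2}{4h^2}\left(-\frac\Delta N\,\omega^2+\frac N\Delta\,\rd r^2+N\rd\Omega_k^2\right),\qquad
\Phi=\sqrt{\frac6\kappa}\,\frac{\xi-\eta}{\xi+\eta},\\
\Delta=c_1N^2+c_2h^2,
\end{gather}
with the electromagnetic field \eqref{flow} and the potential \eqref{W}. The constants are related by
\begin{gather}
n^2=j^2(N_+N_--N_0^2),\qquad k=-4(n^2c_1+j^2h_+h_-c_2),\qquad \varepsilon=-j^2N_0c_2,\\
\lE=-3j^2N_0c_1,\qquad \lO=-6j^2(h_+N_--h_-N_+)c_1 .
\end{gather}
\end{subequations}
Nothing in the derivation depends on the sign of $h_+h_-$.

Every potential with $\lE\neq0$ and $\delta>0$ is realized, for any $n$ and any $\varepsilon>0$. Indeed, one needs $N_\pm>0$ with $N_+N_-=N_0^2+n^2/j^2$ and $h_+N_--h_-N_+=\lO N_0/(2\lE)$. This system has discriminant $\delta N_0^2/(4\lE^2)+4h_+h_-n^2/j^2$, and it has a positive solution when $N_0$ is large and of suitable sign. The remaining relations then give $c_1$, $c_2$ and $k$.

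To recover the most general solution of Ref.~\cite{AFH}, choose ModMax and
\begin{equation}
N=r^2+n^2,\quad h=r-m,\quad \xi=(1+a)(r-m+\varphi_0),\quad \eta=(1-a)(r-m-\varphi_0),
\end{equation}
with $c_1=-\Lambda_0/3$ and $\varphi_0^2=-\kappa\Lambda_0(m^2+n^2)/(36\lambda_0)$. Then $c_2=k-\frac43\Lambda_0n^2$ and $\varepsilon=(1-a^2)c_2(m^2+n^2-\varphi_0^2)$, which is the charge constraint found there.

\subsection{Black holes with a Higgs potential}

The potentials \eqref{old} can be even in $\Phi$ only if they have no mass term. The elliptic type removes this restriction. For $h_\pm=\frac12$, $\lO=0$ and $\lE=-\Lambda$, we get
\begin{equation}
V(\Phi)=-\Lambda\Phi^2+\frac{\kappa\Lambda}{36}\,\Phi^4,\label{Higgs}
\end{equation}
which has the symmetry-breaking shape when $\Lambda>0$. Take $\xi=1+r$ and $\eta=1-r$, so that the scalar $\varphi=r$ is itself the radial coordinate. With $N=\ell^2$, $n=0$ and $k=1$, solution \eqref{solNUT} becomes
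\begin{subequations}\label{BH}
\begin{gather}
\rd s^2=\frac1{(1+\varphi^2)^2}\left(-\frac{\Delta}{\ell^2}\,\rd\tau^2+\frac{\ell^2}{\Delta}\,\rd\varphi^2+\ell^2\rd\Omega_1^2\right),\\
\Delta=\frac{\Lambda\ell^2}3-\frac{(1+\varphi^2)^2}4,\qquad \ell^2=\frac\kappa\pi\,\sM(q,p),
\end{gather}
\end{subequations}
where $q$ and $p$ are now the constant electric and magnetic charges. Taking instead $N=\ell^2+n^2r^2/\ell^2$, with $n^2\ne\ell^4$, gives the NUT extension for the same potential.

For $\Lambda\ell^2>3/4$ the static region is bounded by two horizons $\varphi=\pm\varphi_h$, where $(1+\varphi_h^2)^2=4\Lambda\ell^2/3$. By reflection symmetry they have equal surface gravities. The areal radius $\ell/(1+\varphi^2)$ is largest at $\varphi=0$ and decreases across both horizons. So both are black hole horizons, whereas the static region of the spherical MTZ solution ends on a cosmological one. The spacetime describes two black holes separated by a kink of the scalar field. If moreover $\Lambda\ell^2<3$, then $\varphi_h<1$, and the effective Newton constant is finite and positive on and between the horizons.

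In spite of the charge there is no inner horizon, since $\Delta<0$ for all $|\varphi|>\varphi_h$. The scalar curvature is $R=4\Lambda(1-3\varphi^2)$, so each interior ends at a spacelike singularity, where $|\varphi|\to\infty$. We stress that both couplings in \eqref{Higgs} are tied to $\Lambda$, and that its minima $\varphi^2=3$ lie where the effective Newton constant is negative.

\section{Accelerating and rotating dressed spacetimes\label{sec:PD}}

We turn to the conformal classes of the C-metric and of the Pleba\'nski-Demia\'nski family \cite{Car,PD},
\begin{subequations}
\begin{align}
\hat g&=-Y\rd\tau^2+\frac{\rd r^2}Y+\frac{\rd x^2}X+X\rd\sigma^2,\label{gC}\\
\hat g&=-\frac YN(\rd\tau+x^2\rd\sigma)^2+N\left(\frac{\rd r^2}Y+\frac{\rd x^2}X\right)+\frac XN(\rd\tau-r^2\rd\sigma)^2,\label{gPD}
\end{align}
\end{subequations}
where $Y(r)$ and $X(x)$ are arbitrary. In this section and the next, $N=1$ for \eqref{gC} and $N=r^2+x^2$ for \eqref{gPD}. The four terms of each metric define the frame, and the electromagnetic field is aligned with it. The fields $u$ and $v$ are arbitrary functions of $r$ and $x$.

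\subsection{The reduced equations}

On the product \eqref{gC}, conservation of $T_{\mu\nu}$ makes $\sM$ constant. Conversely, constant $D$ and $B$ solve the equations of any conformal electrodynamics, in accordance with Ref.~\cite{Ort}. On \eqref{gPD}, with a suitable orientation, the closure of \eqref{aligned} reads
\begin{equation}
B_r=E_x=-\frac2N(xE+rB),\qquad D_r=-H_x=-\frac2N(rD-xH).\label{closure}
\end{equation}
Since $\rd\sM=E\rd D+H\rd B=D\rd E+B\rd H$, it follows that $N^2\sM$ is constant. The source therefore has the form \eqref{eps} in both cases, with some constant $\varepsilon$.

For Maxwell theory, \eqref{closure} is solved by $D+\ri B\propto(r+\ri x)^{-2}$. For ModMax its integrability condition is $(e^\gamma-e^{-\gamma})(r^2-x^2)=0$, in line with the known obstruction at slow rotation \cite{KTS,BCH}. Only \eqref{eps} is used below.

Both metrics have a diagonal Ricci tensor with $\hat R^0{}_0=\hat R^1{}_1$ and $\hat R^2{}_2=\hat R^3{}_3$, and in both
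\begin{equation}
NLf=-(Y''+X'')f-6(Yf_r)_r-6(Xf_x)_x .\label{L2}
\end{equation}
For \eqref{gC}, Eq.~\eqref{TF} is equivalent to \eqref{Hess} in the coordinates $(r,x)$, together with
\begin{equation}
\partial_r(KY')-\partial_x(KX')=4\varepsilon .\label{Ceq}
\end{equation}
For \eqref{gPD} we need
\begin{subequations}
\begin{align}
2N^2(\hat R^3{}_3-\hat R^0{}_0)&=N(Y''-X'')-4(rY'-xX')+4(Y-X),\\
2N^2(w^3{}_3-w^0{}_0)&=(4rY-NY')w_r-(4xX-NX')w_x .
\end{align}
\end{subequations}
The other relevant parts of the Hessian are $w^1{}_1-w^0{}_0=Yw_{rr}/N$, $w^2{}_2-w^3{}_3=Xw_{xx}/N$, $\nabla_r\nabla_xw=w_{rx}-(xw_r+rw_x)/N$, and a $03$ component proportional to $xw_x-rw_r$. The last one must vanish, so $w$ depends only on $z=rx$. The previous three then give $r^2\psi_r^2=x^2\psi_x^2=z\psi_r\psi_x=z^2w''/(3w)$. Hence $\psi=\psi(z)$ and $w''=3w\psi'^2$. One equation remains,
\begin{multline}
K\bigl[N(Y''-X'')-4(rY'-xX')+4(Y-X)\bigr]\\
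+K'\bigl[N(xY'-rX')-4z(Y-X)\bigr]=4\varepsilon .\label{PDeq}
\end{multline}

\subsection{The solutions}

The two cases can be treated together. Let $(z_1,z_2)=(r,x)$ for \eqref{gC} and $(z_1,z_2)=(rx,1)$ for \eqref{gPD}. Take \eqref{xieta} with $\xi$ and $\eta$ independent linear forms in $(z_1,z_2)$, chosen so that $h$ has no mixed term. Since $\langle h,\xi\eta\rangle=0$, there are constants such that
\begin{subequations}\label{sol2}
\begin{equation}
h=\alpha z_1^2+\beta z_2^2,\qquad \xi\eta=\chi(\alpha z_1^2-\beta z_2^2)+\chi_0z_1z_2 .
\end{equation}
The accelerating and the rotating solutions are, respectively,
\begin{align}
Y&=d_1+br^2+c\alpha r^4, & X&=d_2-bx^2+c\beta x^4,\label{solC}\\
Y&=d_1-c\beta+br^2+d_2r^4, & X&=d_1-bx^2+(d_2-c\alpha)x^4,\label{solPD}
\end{align}
with $\varepsilon=c\chi$. Their potential is \eqref{W}, with the couplings that \eqref{master} assigns to
\begin{equation}
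\sD=d_1\partial_{z_1}^2+d_2\partial_{z_2}^2 .\label{D12}
\end{equation}
\end{subequations}

To verify this, put $z=z_1/z_2$ and $K=\bar K(z)/z_2^2$. With the above quartics, $b$ drops out and both \eqref{Ceq} and \eqref{PDeq} become
\begin{equation}
c\bigl[z(\alpha z^2+\beta)\bar K'+(3\alpha z^2-\beta)\bar K\bigr]=\varepsilon .\label{ODE}
\end{equation}
The general solution of this linear equation is
\begin{equation}
\bar K=\frac{\chi(\alpha z^2-\beta)+\chi_0z}{(\alpha z^2+\beta)^2},\qquad \chi=\frac\varepsilon c,\label{Kbar}
\end{equation}
as required. The other components of \eqref{TF} hold by \eqref{Hess}.

Next let $f=u$ or $v$. In the accelerating case $f$ is homogeneous of degree $-1$, and \eqref{L2} gives
\begin{equation}
Lf=-6(d_1f_{rr}+d_2f_{xx})-6cr^2x^2(\beta f_{rr}+\alpha f_{xx}).
\end{equation}
The last operator is proportional to $h_-\partial_\xi^2+h_+\partial_\eta^2$, so it annihilates $f$. In the rotating case \eqref{L2} gives
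\begin{equation}
NLf=-6N\bigl[(d_2z^2+d_1)f\bigr]''+6cx^2(hf)'',
\end{equation}
where the last term vanishes and \eqref{Bol} applies to the first. In both cases $Lf=-6\sD f$, which completes the verification.

Expressing \eqref{D12} in terms of $\xi$ and $\eta$, we find
\begin{equation}
\lE=3\chi(\alpha d_1-\beta d_2),\qquad \delta=36(\alpha d_1-\beta d_2)^2 .\label{inv}
\end{equation}
The second relation holds because $\delta/36$ is the discriminant of the product of the matrices of $h$ and $\sD$, whose eigenvalues are $\alpha d_1$ and $\beta d_2$.

For hyperbolic potentials and Maxwell charges, \eqref{sol2} gives the solutions of Refs.~\cite{CKP,AM} and their images under the Weyl map \cite{BDM}. The neutral limit $\chi=0$ has $\lE=0$ and belongs to the $\nu=2$ family of Ref.~\cite{Ana}.

\section{Only the (super-)renormalizable dressings can be charged\label{sec:rig}}

If the scalar on \eqref{gC} depends only on $r$, then \eqref{Hess} and \eqref{Ceq} force $w_x=0$ and $X''$ to be constant. The problem then consists of ordinary differential equations, which have local solutions for any potential. The same is true with $r$ and $x$ exchanged. We therefore call a solution on \eqref{gC} \emph{accelerating} if the scalar depends on both coordinates and the metric is not conformally flat, that is, $Y''+X''\ne0$. We call a solution on \eqref{gPD} \emph{rotating} if the scalar is not constant. Our classification is the following.

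\begin{quote}\itshape
Let the potential be any smooth function and let the electrodynamics be conformal. Near a generic point, every accelerating or rotating solution with an aligned field and $\varepsilon\neq0$ is given by \eqref{sol2}, up to shifts and reflections of the coordinates. On the range of the scalar, $\sW$ either vanishes or has the form \eqref{W} with $\lE\neq0$ and $\delta>0$. Conversely, each of these potentials admits accelerating solutions for every electrodynamics with $\zeta>0$, and rotating solutions for Maxwell theory.
\end{quote}

In the proof we work where $\rd\psi\ne0$ and $KXY\ne0$. The sign $\pm$ is that of $K$.

\subsection{The conformal factor}

For \eqref{gPD} we already know that $w$ and $\psi$ depend only on $rx$. For \eqref{gC}, write \eqref{Hess} as $\rd w_i=3w\psi_i\,\rd\psi$. Then $w_r$ and $w_x$ are functions of $\psi$, and so is $w-rw_r-xw_x$. Denote these by $b_r(\psi)$, $b_x(\psi)$ and $b_0(\psi)$. They define a family of affine functions $l_\psi=b_rr+b_xx+b_0$, labeled by $\psi$. With a dot for the derivative with respect to the label, we have on each level curve of $\psi$
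\begin{equation}
l_\psi=w,\qquad \dot l_\psi=0,\qquad \dot b_i=3w\psi_i .
\end{equation}
The level curves are thus straight lines. Differentiating the second relation gives $\dot b_i+\ddot l_\psi\psi_i=0$, so $\ddot l_\psi+3l_\psi$ also vanishes on the line $\dot l_\psi=0$. It must then be a multiple of $\dot l_\psi$.

Hence $l_\psi$ obeys a linear second-order equation in $\psi$ and stays in a fixed plane of affine functions, spanned by some $l_1$ and $l_2$. The plane cannot degenerate to a line, since $w\neq0$. It follows that $\psi$ and $w/l_2$ depend only on $l_1/l_2$, and there are two possibilities.

If the plane contains the constants, $w$ and $\psi$ depend on one linear combination of $r$ and $x$. Both coordinates occur in it, so we may rescale it to $r-x$. Otherwise $l_1$ and $l_2$ have a common zero, which we move to the origin. Then $\psi$ depends on $r/x$, and $w$ is homogeneous of degree one.

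\subsection{The structure functions}

In each case the remaining Einstein equation takes the form
\begin{equation}
\mu G_s-\mu'G=\mu^3\bigl[a_+(s)e^{\varkappa t}+a_-(s)e^{-\varkappa t}\bigr],\qquad G_{ss}=G_{tt},\label{FE}
\end{equation}
where $\mu=\mu(s)>0$, $\varkappa$ is $0$ or $1$, and $a_+-a_-$ is a nonzero constant. The wave equation says that $G$ is a function of $r$ plus a function of $x$. In each case \eqref{Hess} also gives $\mu''/\mu=\varkappa^2/4+3\psi_s^2$. The Appendix shows that these conditions imply
\begin{equation}
G=J_+(s)e^{\varkappa t}+J_-(s)e^{-\varkappa t},\qquad J_\pm''=\varkappa^2J_\pm,\label{FEsol}
\end{equation}
with $J_-=0$ whenever $a_-=0$. By reflections we may assume $r,x>0$ where logarithms appear.

(i) Suppose that $w=w(r-x)$ on \eqref{gC}. Put $s=r-x$, $t=r+x$, $\mu=w$ and $G=Y'+X'$. Then \eqref{Ceq} is \eqref{FE} with $\varkappa=0$, $a_+=\pm2\varepsilon$ and $a_-=0$. By \eqref{FEsol}, $2G_t=Y''+X''=0$. The metric is conformally flat, a case we have excluded.

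(ii) Suppose that $w$ is homogeneous on \eqref{gC}. Put
\begin{equation}
s=\ln\frac rx,\qquad t=\ln(rx),\qquad w=\sqrt{rx}\,\mu(s),\qquad G=\frac{Y'}r+\frac{X'}x .
\end{equation}
Then \eqref{Ceq} is \eqref{FE} with $\varkappa=1$, $a_+=\pm2\varepsilon$ and $a_-=0$. So $G$ is a linear combination of $e^{t+s}=r^2$ and $e^{t-s}=x^2$. Separating variables gives the quartics \eqref{solC}.

(iii) On \eqref{gPD}, put
\begin{equation}
s=\ln(rx),\qquad t=\ln\frac rx,\qquad w=\sqrt{rx}\,\mu(s),\qquad G=\frac Y{r^2}+\frac X{x^2}.
\end{equation}
Define $\tilde Y=KrY'+(K_s-K)Y$ and $\tilde X=KxX'+(K_s-K)X$. Since $2\partial_t=r\partial_r-x\partial_x$, Eq.~\eqref{PDeq} reads
\begin{equation}
\frac{N}{r^2}\tilde Y_t+\frac{N}{x^2}\tilde X_t-2\tilde Y+2\tilde X=2\varepsilon .
\end{equation}
In terms of
\begin{equation}
Z\equiv\tilde Y+\frac{r^2}{x^2}\tilde X=\pm2e^t\,\frac{\mu G_s-\mu'G}{\mu^3},
\end{equation}
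this is $(1+e^{-2t})Z_t-2Z=2\varepsilon$. Its general solution is $Z=C(s)(1+e^{2t})-\varepsilon$. We thus obtain \eqref{FE} with $\varkappa=1$ and $a_+-a_-=\pm\varepsilon/2$. Then $G$ is a linear combination of $r^{2}$, $r^{-2}$, $x^{2}$ and $x^{-2}$. So $Y$ and $X$ are even quartics with opposite quadratic terms, and any such pair can be written as \eqref{solPD}.

\subsection{The scalar field and the potential}

In cases (ii) and (iii), $\bar K$ must now obey \eqref{ODE}. As $\varepsilon\ne0$, we have $c\neq0$ and $(\alpha,\beta)\neq(0,0)$, and $\bar K$ is given by \eqref{Kbar} with $\chi\ne0$. Its numerator has vanishing bracket with $h=\alpha z^2+\beta$. We regard both as quadratic forms in $(z_1,z_2)$.

If the numerator had a double root, the vanishing of the bracket would make it a root of $h$ as well. Then $w$ would be linear and $\psi$ constant. So the numerator is a product $\xi\eta$ of independent, possibly complex, linear forms, and $h=h_+\xi^2+h_-\eta^2$. The computation leading to \eqref{Hess} now gives
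\begin{equation}
\psi'^2=\tfrac14\bigl[\partial_z\ln(\xi/\eta)\bigr]^2 .
\end{equation}
The right side would be negative for complex conjugate factors, so $\xi$ and $\eta$ are real. Exchanging them and rescaling them inversely absorbs the sign and the integration constant of $\psi$. This proves \eqref{xieta}, and the solution is \eqref{sol2}.

The potential is fixed by $8\sW=vLu+uLv$, so it is \eqref{W}. Since $\chi\neq0$, Eq.~\eqref{inv} leaves two options. Either $\lE\neq0$ and $\delta>0$, or $\lE=\delta=0$, in which case $\sW=0$.

For the converse, take a potential with $\lE\neq0$ and $\delta>0$, and choose any $\sD$ that reproduces it through \eqref{master}. The product of the matrices of $h$ and $\sD$ has distinct real eigenvalues. Its eigenbasis gives real variables $(z_1,z_2)$ in which both are diagonal. Equation \eqref{inv} shows that $\chi\ne0$, so $c=\varepsilon/\chi$ realizes any $\varepsilon>0$. For $\sW=0$, take $\sD=0$ and any $\xi$, $\eta$, $h$ with $\chi\ne0$. The free constant $b$ can be chosen to make $X>0$ near a given point with $x\neq0$. Finally, \eqref{solC} has $Y''+X''=12ch\ne0$, so it is not conformally flat. This completes the proof.

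The argument does not rely on the conformal coupling. For $K>0$, the metric $K\hat g$ is the Einstein frame, with canonical scalar $\sqrt{6/\kappa}\,\psi$, and $S_{\rm E}$ is the same in every frame. Therefore a minimally or nonminimally coupled scalar with a canonical Einstein frame can support these charged solutions only if its potential in that frame is
\begin{equation}
\kappa V_{\rm Einstein}=\lE\bigl(h_+^2e^{4\psi}-6h_+h_-+h_-^2e^{-4\psi}\bigr)+\lO\bigl(h_+e^{2\psi}-h_-e^{-2\psi}\bigr).
\end{equation}
The free exponent of the neutral theories \cite{Ana} is fixed by the charge, at exactly the value for which the theory is equivalent to a renormalizable conformally coupled one.

\section{Concluding Remarks\label{sec:con}}

The ModMax spacetimes of Ref.~\cite{AFH} were built from duality invariance and a (super-)renormalizable potential. These two ingredients turn out to have very different status. Duality is dispensable, since \eqref{solNUT} exists for every conformal electrodynamics of positive energy. Renormalizability cannot be avoided once the charged solution accelerates or rotates within the Pleba\'nski-Demia\'nski conformal classes. The admissible potentials are nevertheless more numerous than those produced by the Weyl map. They include the parabolic and elliptic types, and in particular the Higgs potential \eqref{Higgs} with its black holes \eqref{BH}.

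Our classification is local. It assumes that the scalar shares the two isometries and that the electromagnetic field is aligned. Within these assumptions, the family \eqref{W}, which has codimension two among the renormalizable theories, cannot be enlarged. The rotating solutions have no terms linear in $r$ or $x$, so they do not provide a hairy Kerr-Newman black hole. This extends to arbitrary potentials, in the charged case, the obstruction found in Ref.~\cite{BDM}. A rotating ModMax black hole must be sought outside the aligned class, as in the perturbative approach of Ref.~\cite{BCH}.

The stability of \eqref{BH} and the global structure of the new accelerating solutions remain to be studied. So does the non-Noetherian sector \cite{Fer,AFH}, where the Gauss-Bonnet coupling spoils the linearity in the structure functions on which our argument depends.

\appendix*

\section{A nonzero charge leaves only exponential solutions}

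We solve \eqref{FE} on a rectangle, assuming $\mu''/\mu>\varkappa^2/4$ and $a_+-a_-=e_0$, a nonzero constant. When $\varkappa=0$ we have $a_-=0$, and all terms with the subscript $-$ are omitted. Integrating the first equation in $s$ gives
\begin{equation}
G=\mu(s)\Theta(t)+J_+(s)e^{\varkappa t}+J_-(s)e^{-\varkappa t},\qquad (J_\pm/\mu)'=a_\pm\mu .
\end{equation}
In particular, $J=J_+-J_-$ satisfies
\begin{equation}
(J/\mu)'=e_0\mu,\qquad\text{and hence}\qquad J''=\frac{\mu''}\mu J+3e_0\mu\mu' .\label{A1}
\end{equation}
The wave equation becomes
\begin{equation}
\frac{\mu''}\mu\Theta-\Theta''+\frac{J_+''-\varkappa^2J_+}\mu\,e^{\varkappa t}+\frac{J_-''-\varkappa^2J_-}\mu\,e^{-\varkappa t}=0 .\label{A2}
\end{equation}

Suppose first that $\mu''/\mu$ is a constant $c_0$. The $s$ derivative of \eqref{A2} shows that the coefficients of the exponentials are constant. Thus $J''=\varkappa^2J+C_1\mu$ for some constant $C_1$. Comparing with \eqref{A1},
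\begin{equation}
(\varkappa^2-c_0)\frac J\mu+C_1=3e_0\mu' .
\end{equation}
One more derivative gives $(\varkappa^2-c_0)e_0\mu=3c_0e_0\mu$. Since $e_0\neq0$, this forces $c_0=\varkappa^2/4$, contrary to our assumption. This is the step that fails without charge, where $c_0$ survives as the free exponent of Ref.~\cite{Ana}.

Therefore $\mu''/\mu$ is not constant. Differentiating \eqref{A2} at a value of $s$ where $(\mu''/\mu)'\neq0$ shows that $\Theta$ is a linear combination of $e^{\pm\varkappa t}$. We absorb it in $J_\pm$, which does not affect the equations $(J_\pm/\mu)'=a_\pm\mu$. Then \eqref{A2} gives $J_\pm''=\varkappa^2J_\pm$, which is \eqref{FEsol}. If $a_-=0$, then $J_-$ is a constant multiple of $\mu$. That multiple must vanish, because $\mu''/\mu$ is not constant.

\end{document}
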